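\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imm}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Backward Landau damping by one contraction]{A short proof of
backward Landau damping for the Vlasov-HMF equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benedetto, Caglioti and Rossi on
analytic solutions of the Vlasov-HMF equation with a prescribed asymptotic
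state. At fixed frequency, the Duhamel integrand is bounded by an exact time
derivative. The solution is then the fixed point of a quadratic contraction
on the whole half-line. The same contraction gives their non-perturbative
theorem, and leads to uniqueness with no smallness assumption on the
solution.
\end{abstract}

\maketitle

\section{Introduction}

The Vlasov-HMF equation for a density $f(t,x,v)$, with
$x\in S^1=\R/2\pi\Z$ and $v\in\R$, is
\begin{equation}\label{HMF}
\begin{gathered}
\partial_t f+v\,\partial_x f+\mathcal F[f]\,\partial_v f=0,\\
\mathcal F[f](t,x)=-\partial_x\int_{S^1\times\R}\cos(x-y)f(t,y,v)\,dy\,dv .
\end{gathered}
\end{equation}
It retains only the first harmonic of the Vlasov-Poisson interaction.
A solution is Landau damped if it is asymptotically free, that is, if
\begin{equation}\label{damping}
\lim_{t\to+\infty}\|f(t,x+vt,v)-\omega(x,v)\|_{L^\infty}=0
\end{equation}
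for some $\omega$. In the scattering, or backward, problem, $\omega$ is
given and $f$ is the unknown.

After the linear theory of Landau \cite{L}, the first damped solutions of
the nonlinear Vlasov-Poisson equation were built in this way by Caglioti and
Maffei \cite{CM}. Hwang and Vel\'azquez \cite{HV} replaced their flatness
hypothesis by a stability condition. Both works follow the characteristics
and assume pointwise decay in $v$. Damping for the Cauchy problem is due to
Mouhot and Villani \cite{MV}; see \cite{BMM,GNR} for simpler proofs, and
Faou and Rousset \cite{FR} for the HMF model in Sobolev spaces. More
recently, the scattering problem for Coulomb-type interactions has been
solved in \cite{BCGIR,IPWW}, by energy estimates in Gevrey spaces with
velocity weights.

For \eqref{HMF}, the scattering problem was solved by Benedetto, Caglioti
and Rossi \cite{BCR}. Their main result \cite[Theorem 2.2]{BCR} gives a
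unique analytic solution on $[0,+\infty)$ when $\omega$ is close to a stable
homogeneous state. A second result \cite[Theorem 3.1]{BCR} removes the
closeness assumption on a half-line $[\tau,+\infty)$ with $\tau$ large.
Their proof uses a norm of Cauchy-Kovalevskaya type, which involves a
continuum of analyticity radii. It constructs solutions on $[0,T]$ by
iteration and compactness, and then lets $T\to+\infty$ in a weaker norm.

Here we obtain both results from Banach's fixed point theorem, applied to
one explicit quadratic map. The hypotheses are those of \cite{BCR}. The
solution is bounded in a stronger norm and is unique in a larger class.
Apart from elementary analysis, we use only the Paley-Wiener theorem on
linear Volterra equations, which \cite{BCR} also quotes. We do not consider
the Cauchy problem, treated there for comparison.

We keep several ideas from \cite{BCR}: the field as an independent unknown,
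its estimate through the Volterra equation, and the differential equation
for the loss of analyticity. The new step for this problem is Proposition
\ref{prop:B}, where we integrate in time before taking the supremum over the
frequencies. This way of recovering a derivative is known in fluid
mechanics, see Duchon and Robert \cite{DR}, Le Jan and Sznitman \cite{LS},
and Cannone and Karch \cite{CK}. It is a pointwise version of the energy
method with a time-dependent radius \cite{LO,BMM}. As in \cite{HV}, we
expand around $\omega$ rather than around the equilibrium.

\vskip.3cm

Section 2 contains the two estimates and the proof of the main theorem. In
Section 3 another choice of the parameters gives the non-perturbative
result. Section 4 compares the argument with the earlier ones. An elementary
lemma on the weights is proved in the Appendix.

\section{The scattering problem}

We normalize the measure on $S^1$ to have mass one, which gives the Fourier
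equations of \cite{BCR}. Densities are real, with no condition on their sign
or mass. Any other nonzero constant in front of the force can therefore be
absorbed in $f$. We set $\jb{n,\xi}=(1+n^2+\xi^2)^{1/2}$ and
\[
\widehat g_n(\xi)=\int_{S^1\times\R}\e^{-\imm nx-\imm\xi v}g\,dx\,dv,
\qquad
\|g\|_\mu=\sup_{n\in\Z,\ \xi\in\R}\e^{\mu\jb{n,\xi}}|\widehat g_n(\xi)| .
\]
For a function $\eta(v)$ we write $\widetilde\eta=\widehat\eta_0$; its other
modes vanish. Throughout, $\lambda>0$ and $\tau\ge0$, and
$\eta\in L^1(\R)$, $\omega\in L^1(S^1\times\R)$ satisfy
$\|\eta\|_\lambda+\|\omega\|_\lambda<+\infty$.

In terms of the profile $g(t,x,v)=f(t,x+vt,v)$, equation \eqref{HMF} becomes
\begin{equation}\label{profile}
\partial_tg=\{\psi[g],g\}=\partial_x\psi[g]\,(\partial_v-t\partial_x)g,
\end{equation}
where
\[
\psi[g]=\Re\bigl(\zeta(t)\e^{\imm(x+vt)}\bigr),\qquad
\zeta(t)=\widehat g_1(t,t).
\]
Equivalently, $f$ is constant along the flow $(X,\dot X)$ of
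\begin{equation}\label{char}
\ddot X=\Im\bigl(\zeta(t)\e^{\imm X}\bigr),
\end{equation}
which is global and preserves area. By a solution we mean a $C^1$ solution
that is integrable in $(x,v)$ at each time. We call $g$ a \emph{scattering
solution} on $[\tau,+\infty)$ if moreover $g(t)\to\omega$ uniformly and
\begin{equation}\label{class}
\sup_{t\ge\tau}\|g(t)\|_\mu<+\infty\quad\text{for some }\mu>0 .
\end{equation}

For independent $\zeta$ and $g$, put $\zeta_1=\zeta$,
$\zeta_{-1}=\overline\zeta$, and define the real-bilinear map $B$ by
\begin{equation}\label{B}
\widehat{B(\zeta,g)}_n(t,\xi)=\frac12\sum_{k=\pm1}k\int_t^{+\infty}
\zeta_k(s)\,(\xi-ns)\,\widehat g_{n-k}(s,\xi-ks)\,ds .
\end{equation}
It preserves the reality condition
$\widehat g_{-n}(t,-\xi)=\overline{\widehat g_n(t,\xi)}$, which we always
impose.

\begin{Lemma}\label{lem:duhamel}
The scattering solutions are exactly the inverse Fourier transforms of the
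continuous functions $\widehat g$ which satisfy \eqref{class} and
\begin{equation}\label{duhamel}
g=\omega+B(\zeta,g),\qquad \zeta(t)=\widehat g_1(t,t).
\end{equation}
For such $g$, with $C$ depending only on $\mu$ and on the bound in
\eqref{class},
\begin{equation}\label{rate}
\|g(t)-\omega\|_{L^\infty}+\|g(t)-\omega\|_0
\le C\int_t^{+\infty}(1+s)|\zeta(s)|\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{class}, $|\zeta(s)|\le C\e^{-\mu s}$. Since
$|\xi-ns|\le(1+s)\jb{n-k,\xi-ks}$, the integrand in \eqref{B} is bounded by
\[
C(1+s)|\zeta(s)|\,\e^{-\mu\jb{n-k,\xi-ks}/2}.
\]
Hence \eqref{B} is continuous in $(t,\xi)$, and Fubini's theorem gives
$B(\zeta,g)(t)=-\int_t^{+\infty}\{\psi[g],g\}\,ds$. Thus \eqref{duhamel} is
the integrated form of \eqref{profile} with limit $\omega$, and \eqref{rate}
follows from the same bound.

It remains to check that a solution of \eqref{duhamel} is integrable. Given
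$c>0$, take $T$ with $\|g(T)-\omega\|_{L^\infty}\le c$. Since the flow
\eqref{char} preserves area,
\[
\int(|g(t)|-c)_+\,dx\,dv=\int(|g(T)|-c)_+\,dx\,dv\le\|\omega\|_{L^1},
\]
and we let $c\to0$.
\end{proof}

We use a single radius of analyticity, $\lambda-a(t)$, at each time. Here
$a$ is any $C^1$ function from $[\tau,+\infty)$ to $[0,\lambda)$ such that,
for some $\delta>0$,
\begin{equation}\label{loss}
-\dot a(t)\ge\delta\,(1+t)\,\e^{-a(t)t},\qquad t\ge\tau .
\end{equation}
The norms are
\[
M[\zeta]=\sup_{t\ge\tau}\e^{\lambda t}|\zeta(t)|,\qquad
W[g]=\sup_{t\ge\tau}\|g(t)\|_{\lambda-a(t)} .
\]
The next lemma, proved in the Appendix, lists the functions $a$ that we
need. Its second part serves only to state the results with the weights of
\cite{BCR}, where $a_\delta$ is denoted by $a_{\infty,\delta}$.

\begin{Lemma}\label{lem:a}
{\rm(i)} For $c>0$, the function $c(1+t)^{-1/2}$ satisfies \eqref{loss} with
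a constant $\delta=\delta_c(\tau)>0$ which diverges as $\tau\to+\infty$.

{\rm(ii)} For $\delta>0$, let $a_{T,\delta}$ solve
$-\dot a=\delta(1+t)\e^{-at}$ on $[0,T]$ with $a(T)=0$. Then
$a_\delta=\lim_{T\to+\infty}a_{T,\delta}$ is a positive solution of the same
equation on $[0,+\infty)$. It vanishes at infinity, and $a_\delta(0)\to0$ as
$\delta\to0$.
\end{Lemma}

\subsection{Estimates for $\zeta$}

Evaluating \eqref{duhamel} at $(n,\xi)=(1,t)$ gives
$\zeta=\widehat\omega_1+b(\zeta,g)$, where
$b(\zeta,g)(t)=\widehat{B(\zeta,g)}_1(t,t)$, that is,
\begin{equation}\label{b}
b(\zeta,g)(t)=\int_t^{+\infty}\frac{t-s}2
\Bigl[\zeta(s)\widehat g_0(s,t-s)
-\overline{\zeta(s)}\,\widehat g_2(s,t+s)\Bigr]ds .
\end{equation}
We shall split $g=\eta+(\omega-\eta)+u$, and invert the contribution of
$\eta$ by the following theorem. We write
$\mathcal L[\phi](\sigma)=\int_0^{+\infty}\e^{-\sigma t}\phi(t)\,dt$ and
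$\phi*r(t)=\int_0^t\phi(t-s)r(s)\,ds$.

\begin{Theorem}[Paley-Wiener, see {\cite[Chapter 2]{GLS}}]\label{thm:PW}
If $\phi\in L^1(\R_+)$ and $\mathcal L[\phi](\sigma)\ne1$ for
$\Re\sigma\ge0$, there is $r\in L^1(\R_+)$ such that $r=\phi+\phi*r$.
\end{Theorem}

We say that $\eta$ is \emph{stable} if
\begin{equation}\label{penrose}
\mathcal L[j](\sigma)\ne1\ \text{ for }\Re\sigma\ge0,\qquad
j(t)=\frac\imm2\,\widetilde{\eta'}(t)=-\frac t2\,\widetilde\eta(t).
\end{equation}
The contribution of $\omega-\eta$ is measured by the nonincreasing function
\[
\beta(\tau)=\frac12\int_0^{+\infty}s\,
|\widehat\omega_0(s)-\widetilde\eta(s)|\,ds
+\frac12\int_{2\tau}^{+\infty}s\,|\widehat\omega_2(s)|\,ds .
\]

\begin{Proposition}\label{prop:b}
If $\eta$ is stable, the map $\zeta\mapsto\zeta-b(\zeta,\eta)$ has an inverse
$\mathcal R$ on the continuous functions with $M[\zeta]<+\infty$, and
$M[\mathcal R\zeta]\le A\,M[\zeta]$ with $A$ depending only on $\eta$.
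Moreover,
\begin{equation}\label{best}
M[b(\zeta,\omega-\eta)]\le\beta(\tau)M[\zeta],\qquad
M[b(\zeta,u)]\le\lambda^{-2}M[\zeta]\,W[u].
\end{equation}
\end{Proposition}

\begin{proof}
For $\phi\in L^1(\R_+)$ let
$K_\phi\zeta(t)=\int_0^{+\infty}\phi(s)\zeta(t+s)\,ds$. Then
$M[K_\phi\zeta]\le\|\phi\|_{L^1}M[\zeta]$ and $K_\phi K_r=K_{\phi*r}$.
By \eqref{b}, $b(\zeta,\eta)=K_\phi\zeta$ with $\phi=\overline j$. Theorem
\ref{thm:PW} applies, because
$\mathcal L[\phi](\sigma)=\overline{\mathcal L[j](\overline\sigma)}$.
So $\mathcal R=I+K_r$, and we take $A=1+\|r\|_{L^1}$.

For the first bound in \eqref{best}, use
$|\zeta(s)|\le M[\zeta]\e^{-\lambda t}$ in \eqref{b}, the evenness of
$|\widehat\omega_0-\widetilde\eta|$ in the first term, and $s-t\le s+t$ in
the second. For the other bound, use $|\widehat u|\le W[u]$ and
$\int_t^{+\infty}(s-t)\e^{-\lambda s}ds=\lambda^{-2}\e^{-\lambda t}$.
\end{proof}

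\subsection{Estimate for $g$}

Although $B$ contains a derivative of $g$, it is bounded in the norm $W$.

\begin{Proposition}\label{prop:B}
If \eqref{loss} holds, then
\begin{equation}\label{Best}
W[B(\zeta,g)]\le\frac{\e^\lambda}\delta\,M[\zeta]\,W[g].
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $M[\zeta]=W[g]=1$. Fix $(n,\xi)$ and let $q=\jb{n,\xi}$. Then
$|\xi-ns|\le(1+s)q$ and $\jb{n-k,\xi-ks}\ge q-1-s$. The modulus of the
integrand in \eqref{B} is therefore at most
\begin{align*}
\e^{-\lambda s}(1+s)\,q\,\e^{-(\lambda-a(s))(q-1-s)}
&\le\e^\lambda(1+s)\,\e^{-a(s)s}\,q\,\e^{-(\lambda-a(s))q}\\
&\le-\frac{\e^\lambda}\delta\,\frac d{ds}\,\e^{-(\lambda-a(s))q},
\end{align*}
where the last step is \eqref{loss}. Its integral over $[t,+\infty)$ is at
most $\delta^{-1}\e^\lambda\e^{-(\lambda-a(t))q}$.
\end{proof}

\subsection{The backward result}

Let $\eta$ be stable, and set
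\[
\rho=\frac{\lambda^2}{8A},\qquad
\gamma=\frac{\rho\,\e^{-\lambda}}{2(\|\omega\|_\lambda+2\rho)} .
\]
These constants do not depend on $\tau$, $a$ or $\delta$.

\begin{Proposition}\label{prop:fix}
Assume \eqref{loss} and, for some $m>0$,
\begin{equation}\label{small}
4A\beta(\tau)\le1,\qquad 2A\|\omega-\eta\|_\lambda\le m\le\gamma\delta .
\end{equation}
Then there is exactly one scattering solution on $[\tau,+\infty)$ such that
$M[\zeta]\le m$ and $W[g-\omega]\le\rho$.
\end{Proposition}

\begin{proof}
Consider the real Banach space of pairs $(\zeta,u)$, with $\zeta$ and
$\widehat u$ continuous, normed by $\max\{M[\zeta]/m,\,W[u]/\rho\}$. Define
\[
\Phi(\zeta,u)=\Bigl(\mathcal R\bigl[\widehat\omega_1+b(\zeta,\omega-\eta)
+b(\zeta,u)\bigr],\ B(\zeta,\omega+u)\Bigr).
\]
With $g=\omega+u$, the equation $\Phi(\zeta,u)=(\zeta,u)$ reads
$\zeta=\widehat\omega_1+b(\zeta,g)$, $g=\omega+B(\zeta,g)$, and this is
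equivalent to \eqref{duhamel}.

By \eqref{best}, \eqref{Best} and bilinearity, the two components of $\Phi$
have Lipschitz constants on the closed unit ball at most
\[
A\Bigl(\beta(\tau)+\frac{2\rho}{\lambda^2}\Bigr)\le\frac12
\qquad\text{and}\qquad
\frac{\e^\lambda m}{\delta\rho}\bigl(\|\omega\|_\lambda+2\rho\bigr)
\le\frac12 .
\]
Also, $\Phi(0,0)=(\mathcal R\widehat\omega_1,0)$ has norm at most $1/2$,
since $M[\widehat\omega_1]\le\|\omega-\eta\|_\lambda$. Hence $\Phi$ is a
contraction of the ball into itself. We conclude by Lemma
\ref{lem:duhamel}.
\end{proof}

Every scattering solution lies in such a ball at large times, and this
gives uniqueness.

\begin{Proposition}\label{prop:uniq}
If $4A\beta(\tau)\le1$, there is at most one scattering solution on
$[\tau,+\infty)$.
\end{Proposition}

\begin{proof}
Let $g,g'$ be two of them. Choose $\mu\in(0,\lambda]$ and
$m>2A\|\omega-\eta\|_\mu$ such that $\|g(t)\|_\mu,\|g'(t)\|_\mu\le m$ for all
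$t\ge\tau$. We apply the preceding propositions on $[T,+\infty)$, $T\ge\tau$,
with $\mu$ in place of $\lambda$ and $a(t)=\frac\mu2(1+t)^{-1/2}$. This
changes neither $A$ nor the function $\beta$. We have $M[\zeta]\le m$ and,
by \eqref{duhamel} and \eqref{Best}, $W[g-\omega]\le\e^\mu m^2/\delta$. The
same holds for $g'$. By Lemma \ref{lem:a}(i), $\delta\to+\infty$ as
$T\to+\infty$. So for large $T$ Proposition \ref{prop:fix} gives $g=g'$ on
$[T,+\infty)$.

On $[\tau,T]$ we use the standard argument for Lipschitz forces
\cite{BH,D}. Let $X,X'$ solve \eqref{char} in $\R$ with the fields
$\zeta,\zeta'$ and the same data $(x,v)$ at time $T$. The function
$D(t)=\sup_{x,v}|X(t)-X'(t)|$ is bounded on $[\tau,T]$, because the forces
are. Since
\[
\zeta(t)=\int\e^{-\imm X(t)}f(T,x,v)\,dx\,dv,
\]
and likewise for $\zeta'$, we have $|\zeta-\zeta'|\le\|f(T)\|_{L^1}D$. Thus
\[
D(t)\le\bigl(m+\|f(T)\|_{L^1}\bigr)\int_t^T(s-t)D(s)\,ds .
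\]
By Gronwall's lemma the two flows coincide, and so $g=g'$.
\end{proof}

We now take $g=\eta+\eps h$. Since $\psi[\eta]=0$, equation \eqref{profile}
becomes
\begin{equation}\label{eqh}
\partial_th=\{\psi[h],\eta+\eps h\}.
\end{equation}
Fix any $\delta>0$ with $a_\delta(0)<\lambda$. The norm used in \cite{BCR} is
\[
N_{\lambda,\infty}[h]=\sup_{t\ge0}\ \sup_{0\le\mu<\lambda-a_\delta(t)}
\bigl(\lambda-\mu-a_\delta(t)\bigr)^{1/2}\|h(t)\|_\mu .
\]
The following statement contains \cite[Theorem 2.2]{BCR}.

\begin{Theorem}\label{thm:main}
Let $\eta\in L^1(\R)$ and $h_\infty\in L^1(S^1\times\R)$ satisfy
$\|\eta\|_\lambda+\|h_\infty\|_\lambda<+\infty$, and assume \eqref{penrose}.
There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, equation
\eqref{eqh} has a solution on $[0,+\infty)$ with
\begin{gather*}
\|h(t)\|_{\lambda-a_\delta(t)}\le C,\qquad
|\widehat h_1(t,t)|\le C\e^{-\lambda t},\\
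\|h(t)-h_\infty\|_{L^\infty}\le C(1+t)\e^{-\lambda t}.
\end{gather*}
In particular $N_{\lambda,\infty}[h]<+\infty$. It is the only solution which
tends uniformly to $h_\infty$ and has $\sup_t\|h(t)\|_\mu<+\infty$ for some
$\mu>0$. In particular, it is the only one with this limit and
$N_{\lambda,\infty}[h]<+\infty$.
\end{Theorem}

\begin{proof}
Take $\omega=\eta+\eps h_\infty$, $\tau=0$, $a=a_\delta$ and
$m=2A\eps(1+\|h_\infty\|_\lambda)$. As $\eps\to0$, both $m$ and
$\beta(0)\le\eps\lambda^{-2}\|h_\infty\|_\lambda$ tend to zero, while
$\gamma$ has a positive limit. So \eqref{small} holds for small $\eps$. By
Propositions \ref{prop:fix} and \ref{prop:uniq} there is a unique scattering
solution $g=\eta+\eps h$. It satisfies $M[\zeta]\le m\le C\eps$ and, by
\eqref{Best},
\[
W[g-\omega]\le\delta^{-1}\e^\lambda m\,(\|\omega\|_\lambda+\rho)\le C\eps .
\]
Since $g-\omega=\eps(h-h_\infty)$ and $\zeta(t)=\eps\widehat h_1(t,t)$, these
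bounds and \eqref{rate} give the three estimates. The first one implies
$N_{\lambda,\infty}[h]\le C\sqrt\lambda$. Finally, any $h$ with
$N_{\lambda,\infty}[h]<+\infty$ has $\sup_t\|h(t)\|_\mu<+\infty$ for
$\mu=(\lambda-a_\delta(0))/2$.
\end{proof}

\begin{Remark}
The convergence is also exponential in $\|\cdot\|_\mu$ for every
$0\le\mu<\nu=\lambda-a_\delta(0)$. This follows from \eqref{rate} and
$\|u\|_\mu\le\|u\|_0^{1-\mu/\nu}\|u\|_\nu^{\mu/\nu}$.
\end{Remark}

\section{Non-perturbative regime}

We met the condition $m\le\gamma\delta$ by taking $m$ small. We can instead
take $\delta$ large, provided we start from a large time.

\begin{Theorem}\label{thm:large}
Let $\omega\in L^1(S^1\times\R)$ with $\|\omega\|_\lambda<+\infty$, and assume
that its mean $\eta(v)=\int_{S^1}\omega\,dx$ satisfies \eqref{penrose}. Fix
$\lambda'\in(0,\lambda)$ and set $\Delta=\lambda'/a_1(\tau)$. For every
sufficiently large $\tau$ there is a unique scattering solution $g$ on
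$[\tau,+\infty)$, and
\[
\|g(t)\|_{\lambda-\Delta a_1(t)}\le C,\qquad
\|g(t)-\omega\|_{L^\infty}\le C(1+t)\e^{-\lambda t}.
\]
\end{Theorem}

\begin{proof}
Here $\widehat\omega_0=\widetilde\eta$, so $\beta(\tau)\to0$ as
$\tau\to+\infty$. By Lemma \ref{lem:a}(ii), $\Delta\to+\infty$. Once
$\Delta\ge1$, the function $a=\Delta a_1$ satisfies, on $[\tau,+\infty)$,
\[
0<a\le\lambda',\qquad
-\dot a=\Delta(1+t)\e^{-a_1t}\ge\Delta(1+t)\e^{-at}.
\]
This is \eqref{loss} with $\delta=\Delta$. Hence \eqref{small} holds for
large $\tau$, with $m=2A(1+\|\omega\|_\lambda)$. Apply Propositions
\ref{prop:fix} and \ref{prop:uniq}, and then \eqref{rate}.
\end{proof}

\begin{Remark}
With $h=g-\eta$, this contains \cite[Theorem 3.1]{BCR}. The norm
$Q_{\lambda,\infty}$ of that statement is $N_{\lambda,\infty}$ with
$a_\delta$ replaced by $\Delta a_1$ and $t\ge\tau$. It is at most
$\sqrt\lambda\,W$, and its finiteness implies \eqref{class} with
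$\mu=(\lambda-\lambda')/2$. A partial merging of the two regimes was
suggested in \cite[Remark 3.3]{BCR}.
\end{Remark}

\section{One radius vs a scale of radii}

In \cite[Proposition 2.2]{BCR} the factor $\xi-ns$ of \eqref{B} is bounded at
each time $s$, uniformly in the frequency, by passing to a larger radius.
All the radii below $\lambda-a(s)$ must then be controlled together, and the
bound degenerates at the endpoint. In Proposition \ref{prop:B} the factor
$q$ stays in the integral, where it is exactly what the derivative of the
weight produces. One radius is enough, and it is the endpoint. The term
containing $\eta$ needs no separate treatment in that proposition.

The construction is shorter as well. The map $\Phi$ does not require solving
a transport equation, and its Lipschitz bound is the same computation as its
a priori bound. This removes the problems on $[0,T]$, the extraction of
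subsequences and the comparison of different final times. The
non-perturbative result needs no further estimate. In \cite{BCR} the
resonant term $k=1$ of \eqref{b} is controlled in that regime by inserting
the equation a second time. Here it is small because
$\widehat g_0-\widetilde\eta=\widehat u_0$ and $W[u]\le\rho$.

The works \cite{BCGIR,IPWW} also use a radius which increases in time, at an
algebraic rate as in Lemma \ref{lem:a}(i). They combine it with weighted
energy estimates and an approximation scheme, and they have to control the
echoes of infinitely many modes of the field. Our argument uses the fact
that the HMF force has only the modes $k=\pm1$, and it gives no new proof of
their results.

\section*{Appendix: proof of Lemma \ref{lem:a}}

(i) Let $p(t)=c(1+t)^{-1/2}$. Since $tp(t)\ge c\sqrt{1+t}-c$,
\[
\frac{-\dot p(t)\,\e^{tp(t)}}{1+t}\ge
\frac c2\,\e^{-c}\,(1+t)^{-5/2}\,\e^{c\sqrt{1+t}} .
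\]
The right-hand side is positive and continuous, and it diverges with $t$. We
take for $\delta_c(\tau)$ its infimum over $t\ge\tau$.

(ii) Going backward from $T$ we have $a_{T,\delta}\ge0$, hence
$|\dot a_{T,\delta}|\le\delta(1+t)$, and the solution exists on $[0,T]$. By
the comparison principle for scalar equations, $a_{T,\delta}$ increases with
$T$, and $a_{T,\delta}\le p$ on $[\tau,T]$ whenever
$\delta\le\delta_c(\tau)$. By (i) such a $\tau$ exists. So the limit
$a_\delta$ is finite on $[0,+\infty)$ and vanishes at infinity, and it solves
the equation by dominated convergence. It is nonnegative and strictly
decreasing, hence positive. Finally, $a_\delta(0)\le c$ for
$\delta\le\delta_c(0)$, and $c>0$ is arbitrary. \qed

\end{document}
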